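\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}
\newcommand{\imp}[2]{$\underline{\mathrm{#1})\Rightarrow\mathrm{#2})}$}

\begin{document}
\title[Relative integrals and Frobenius extensions]{Relative integrals and Frobenius extensions of the second kind}
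\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Hopf subalgebra of a Hopf algebra $H$ over a commutative ring. We prove that $H/K$ is a Frobenius extension of the second kind if and only if $H$ is finitely generated and projective over $K$ on one side. No finiteness or flatness over the base ring is assumed, and the antipodes need not be bijective. If the antipode of $H$ is bijective, the same criterion holds for every coideal subalgebra over which $H$ is faithfully flat. In that case the square of the antipode enters as a second twist. Examples show that this twist cannot be omitted, and that a Hopf algebra can be finitely generated over a coideal subalgebra without being flat.
\end{abstract}

\maketitle

\section*{Introduction}
Larson and Sweedler \cite{LS} proved that finite dimensional Hopf algebras are Frobenius algebras. Over a commutative ring $k$ the statement has to be twisted by an invertible module (Pareigis \cite{P71,P73}). Caenepeel, De Groot and Militaru \cite{CDM} placed this in a general theory. They call an adjoint pair $(F,G)$ a Frobenius pair of the second kind if $G$ is also left adjoint to $\beta F\alpha$, with $\alpha$ and $\beta$ autoequivalences. Their main theorem on Hopf algebras, \cite[Theorem 3.4]{CDM}, says that $H/k$ is Frobenius with twist an invertible module $I$ exactly when $H$ is finitely generated projective and its dual has integral space isomorphic to $I$. The aim of this paper is to replace $k$ by an arbitrary Hopf subalgebra, and then by a coideal subalgebra, of an arbitrary Hopf algebra.

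Several relative results are known. Over a field, Schneider \cite{Sch} and Fischman, Montgomery and Schneider \cite{FMS} obtain $\beta$-Frobenius extensions from finite dimensional Hopf algebras, from normal Hopf subalgebras of finite index, and more generally from extensions of \emph{integral type}. This last hypothesis is still made in \cite{FLP}. Over a commutative ring, Kadison and Stolin \cite[Sec.~7]{KS} treat pairs of Hopf algebras that are both finitely generated projective over $k$. Shimizu \cite{Sh} shows that, for suitable tensor functors between rigid categories, the two adjoints differ by an invertible object (see also \cite{BDS,JY}). Over a field and for bijective antipodes, this gives the counterpart of our Theorem \ref{th:hopf} for finite dimensional modules. For coideal subalgebras of finite dimensional Hopf algebras, the Frobenius property of the second kind follows from Skryabin's theorem \cite[Theorem 6.1]{Sk07} that such a subalgebra is a Frobenius algebra over which $H$ is free.

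Section \ref{se:1} fixes the terminology. In Section \ref{se:2} we use an argument of Skryabin to study integrals on a finite quotient module coalgebra. In Section \ref{se:3} these integrals are used to compute the bimodule $\Hom_A(H,A)$ for a coideal subalgebra $A$. Section \ref{se:4} contains the first main result, Theorem \ref{th:hopf}: a Hopf subalgebra gives a Frobenius extension of the second kind as soon as $H$ is finitely generated projective over it on one side. None of the additional hypotheses listed above is needed, and the twist is determined explicitly. We deduce a relative form of Pareigis' theorem on the bijectivity of the antipode.

The second main result, Theorem \ref{th:coideal} in Section \ref{se:5}, deals with coideal subalgebras. To our knowledge it is new already for infinite dimensional Hopf algebras over a field. There it says that a quantum homogeneous space gives a Frobenius extension of the second kind if and only if it has finite index. Both autoequivalences allowed in \cite{CDM} occur in this theorem. The examples of Section \ref{se:6} show that the one on the side of $H$ is really needed, and that finite generation alone is not enough.

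\section{Frobenius extensions of the second kind}\label{se:1}
Let $R\to T$ be a ring homomorphism. We write $\Hom_R$ for right linear maps and ${}_R\Hom$ for left linear maps. A bimodule is \emph{invertible} if it is part of a strict Morita context. Let $U$ be an invertible $R$-bimodule and $V$ an invertible $T$-bimodule. By \cite[Theorem 2.7]{CDM}, the following conditions are equivalent:
\begin{itemize}
\item[a)] $T$ is finitely generated projective as a left $R$-module, and ${}_R\Hom(T,R)\cong V\ot_RU$ as $(T,R)$-bimodules;
\item[b)] $T$ is finitely generated projective as a right $R$-module, and $\Hom_R(T,R)\cong U\ot_RV$ as $(R,T)$-bimodules.
\end{itemize}
Condition b) is condition iv) of that theorem, rewritten with the help of
\[
\Hom_R(V\ot_RU,R)\cong U^{-1}\ot_R\Hom_R(T,R)\ot_TV^{-1}.
\]
If a) and b) hold, then $T/R$ is called \emph{$(U,V)$-Frobenius}. By the same theorem, induction and restriction form a Frobenius pair of the second kind if and only if such $U$ and $V$ exist. We then say that $T/R$ is \emph{Frobenius of the second kind}. In that case $T$ is finitely generated projective over $R$ on both sides. The classical $\beta$-Frobenius extensions are those for which $V=T$ and $U$ is $R$ twisted by an automorphism. A left or right subscript, as in ${}_\theta T$ or $T_\theta$, indicates that the action on that side is taken through the ring map $\theta$.

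From now on $k$ is a nonzero commutative ring, $\ot=\ot_k$, and $H$ is a Hopf algebra over $k$ with antipode $S$. We do not assume that $H$ is flat over $k$. Bijectivity of $S$ is assumed only where this is stated. We use Sweedler's notation $\Delta(h)=h\1\ot h\2$ and $\rho(m)=m_{[0]}\ot m_{[1]}$. Convolution is denoted by $*$, and for a map $f$ defined on $H$ we put
\[
(f\ra h)(x)=f(hx),\qquad (h\la f)(x)=f(xh).
\]

\section{Integrals on module coalgebras}\label{se:2}
Let $B$ be a right $H$-module algebra. An \emph{equivariant module} is a left $B$-module $M$ with a right $H$-action such that $(bm)\cdot h=(b\cdot h\1)(m\cdot h\2)$. Lemma \ref{le:skr} and Proposition \ref{pr:field} are, in substance, due to Skryabin \cite[Sections 3, 4 and 7]{Sk07}. We give the proofs to make clear that they require nothing of $S$.

\begin{lemma}\label{le:skr}
Let $k$ be a field, $B$ a finite dimensional right $H$-module algebra, and $M\neq0$ a finite dimensional equivariant module. There are integers $t,m\geq1$ and a proper $H$-stable ideal $J$ of $B$ such that $M^t/JM^t$ is free of rank $m$ over $B/J$.
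\end{lemma}

\begin{proof}
Choose a maximal ideal $Q$ of $B$ for which $\dim(M/QM)/\dim(B/Q)$ is as large as possible. Replacing $M$ by some $M^t$, we may assume that this number is an integer $m\geq1$. For every maximal ideal $P$, the module $M/PM$ is then a quotient of $(B/P)^m$. By Nakayama's lemma, $M$ has $m$ generators $e_1,\dots,e_m$. Their images form a basis of $M/QM$ over $B/Q$, by a dimension count. Let $J$ be the ideal generated by the coefficients $b_i$ of all relations $\sum_ib_ie_i=0$. Then $J\subseteq Q$, and the images of the $e_i$ form a basis of $M/JM$ over $B/J$.

It remains to see that $J$ is $H$-stable. Let $E$ be a finite dimensional subcoalgebra of $H$. For $v$ in $B$ or $M$, let $\hat v$ be the map $h\mapsto v\cdot h$ on $E$. Consider
\[
\Phi:\ \Hom(E,B)^m\to\Hom(E,M),\qquad (\eta_i)\mapsto\sum_i\eta_i*\hat e_i.
\]
Given $F\in\Hom(E,M)$, write $F(h\1)\cdot S(h\2)=\sum_i\xi_i(h)e_i$ with $\xi_i\in\Hom(E,B)$. Then
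\[
F(h)=\sum_i(\xi_i(h\1)e_i)\cdot h\2=\sum_i(\xi_i(h\1)\cdot h\2)(e_i\cdot h\3),
\]
so $\Phi$ is surjective. The induced surjection $\Hom(E,B/J)^m\to\Hom(E,M/JM)$ is bijective, since both spaces have the same finite dimension. A relation $\sum_ib_ie_i=0$ gives $\sum_i\hat b_i*\hat e_i=0$, and therefore $b_i\cdot E\subseteq J$. As $H$ is the union of the subcoalgebras $E$, the ideal $J$ is $H$-stable.
\end{proof}

Let $C$ be a quotient left $H$-module coalgebra of $H$, with projection $h\mapsto\ol h$. We regard $B=C^*$ as a subalgebra of $H^*$. It is a right $H$-module algebra under $\ra$, with augmentation $\psi\mapsto\psi(1)$ and augmentation ideal $B^+$. Its right integrals form the two-sided ideal
\[
\textstyle\int_B=\{\ph\in B\mid \ph*\psi=\psi(1)\ph\ \text{ for all }\psi\in B\}.
\]
We view $C$ as a left $B$-module via $\psi c=c\1\psi(c\2)$.

\begin{proposition}\label{pr:field}
If $k$ is a field and $C$ is finite dimensional, then the only $H$-stable ideals of $B$ are $0$ and $B$, and $C\cong B$ as left $B$-modules.
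\end{proposition}

\begin{proof}
Since $(\psi\ra h)(1)=\psi(h)$, no nonzero stable ideal lies in $B^+$. Hence the product of two nonzero stable ideals is nonzero. Let $M$ be a minimal nonzero stable ideal. Then $J'M=M$ for every nonzero stable ideal $J'$. The ideal $J$ that Lemma \ref{le:skr} provides for $M$ satisfies $JM\neq M$. So $J=0$, and $M^t$ is a nonzero free $B$-module. Now $J'M=M$ forces $J'=B$.

With the right action $c\cdot h=S(h)c$, the module $C$ is equivariant:
\[
(\psi\ra h\1)(S(h\2)c)=S(h\3)c\1\,\psi(h\1S(h\2)c\2)=S(h)(\psi c).
\]
By Lemma \ref{le:skr} and the first part, $C^t\cong B^m$ for some $t,m\geq1$. Comparing dimensions gives $t=m$, and the Krull--Schmidt theorem gives $C\cong B$.
\end{proof}

\begin{proposition}\label{pr:int}
Let $k$ be a commutative ring and assume that $C$ is finitely generated projective over $k$.
\begin{itemize}
\item[1)] $\int_B$ is an invertible $k$-module and a $k$-direct summand of $B$.
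\item[2)] If $S$ is bijective, then there are finitely many $\ph_i\in\int_B$ and $\Lambda_i\in H$ such that $\sum_i\ph_i(\Lambda_ih)=\ep(h)$ for all $h\in H$.
\end{itemize}
\end{proposition}

\begin{proof}
1) Let $\mm$ be a maximal ideal of $k$. Proposition \ref{pr:field} applies to the quotient $C/\mm C$ of $H/\mm H$, whose dual is $B/\mm B$. By Nakayama's lemma, a generator of $C/\mm C$ lifts to a generator of the $B_\mm$-module $C_\mm$. Since $B_\mm$ and $C_\mm$ are free over $k_\mm$ of the same rank, $C_\mm\cong B_\mm$. Thus the finitely presented $k$-module $L=C/B^+C$ satisfies $L_\mm\cong k_\mm$ for every $\mm$, and is invertible. In particular $C\to L$ splits. From $\ph(\psi c)=(\ph*\psi)(c)$ we see that $\int_B$ is the annihilator of $B^+C$. So $\int_B\cong L^*$ is a direct summand of $B$.

2) Let $M$ be the span of the elements $\ph\ra h$ with $\ph\in\int_B$ and $h\in H$. It is $H$-stable, and it is a two-sided ideal because
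\begin{align*}
\psi*(\ph\ra h)&=\bigl((\psi\ra S(h\1))*\ph\bigr)\ra h\2,\\
(\ph\ra h)*\psi&=\bigl(\ph*(\psi\ra S^{-1}(h\2))\bigr)\ra h\1.
\end{align*}
By 1), the image of $M$ in $B/\mm B$ is nonzero for every $\mm$. By Proposition \ref{pr:field}, this image is all of $B/\mm B$. Hence $M=B$, and in particular $\ep\in M$.
\end{proof}

\section{Relative integrals}\label{se:3}
A \emph{right coideal subalgebra} of $H$ is a subalgebra $A$ together with a right $H$-comodule algebra structure $\rho$ for which the inclusion is colinear. Over a field this just means that $\Delta(A)\subseteq A\ot H$. Put $A^+=A\cap\ker\ep$ and
\[
C=H/HA^+\cong H\ot_Ak,\qquad B=C^*.
\]
For $h\in H$ and $a\in A$ we have $\ol{(ha)\1}\ot(ha)\2=\ol{h\1}\ot h\2a$. It follows that $C$ is a quotient left module coalgebra of $H$, and that for every $\psi\in B$ the map
\[
t_\psi:\ H\to H,\qquad t_\psi(x)=\psi(x\1)x\2
\]
is right $A$-linear. We make $N=\Hom_A(H,A)$ into an $(A,H)$-bimodule by $(af\ra h)(x)=af(hx)$. The \emph{relative integrals} are the elements of
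\[
I=\{\lambda\in N\mid\rho(\lambda(x))=\lambda(x\1)\ot x\2\ \text{ for all }x\in H\}.
\]
The next proof begins with the Hopf module argument of \cite{LS}. The rank count used there has no meaning when $H$ is not finite over $k$, and Proposition \ref{pr:int} takes its place.

\begin{theorem}\label{th:N}
Let $A$ be a right coideal subalgebra such that $H$ is finitely generated projective as a right $A$-module.
\begin{itemize}
\item[1)] The map $\lambda\mapsto\ep\lambda$ is an isomorphism $I\to\int_B$, with inverse $\ph\mapsto t_\ph$. In particular, $I$ is an invertible $k$-module.
\item[2)] There is an algebra map $\chi:A\to k$ such that, with $\theta(a)=\chi(a_{[0]})a_{[1]}$,
\[
I\ot{}_\theta H\to N,\qquad\lambda\ot h\mapsto\lambda\ra h
\]
is an isomorphism of $(A,H)$-bimodules.
\end{itemize}
\end{theorem}

\begin{proof}
For every $k$-module $W$ we have $N\ot W\cong\Hom_A(H,A\ot W)$, where $A$ acts on the first factor. For $f\in N$, the map
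\[
x\mapsto f(x\1)_{[0]}\ot f(x\1)_{[1]}S(x\2)
\]
is right $A$-linear: replacing $x$ by $xa$ inserts $a_{[0]}\ot a_{[1]}S(a_{[2]})=a\ot1$. So it defines an element $\rho(f)=f_{[0]}\ot f_{[1]}\in N\ot H$. This is a coaction. Indeed, the counit property is clear, and both $(\rho\ot\id)\rho(f)$ and $(\id\ot\Delta)\rho(f)$ correspond to
\[
x\mapsto f(x\1)_{[0]}\ot f(x\1)_{[1]}S(x\3)\ot f(x\1)_{[2]}S(x\2).
\]
Evaluating at $x$ in the same way, we find
\[
\rho(f\ra h)=(f_{[0]}\ra h\1)\ot f_{[1]}h\2,\qquad\rho(af)=a_{[0]}f_{[0]}\ot a_{[1]}f_{[1]},
\]
and $\rho(f)=f\ot1$ if and only if $f\in I$. Thus $N$ is a right Hopf module with coinvariants $I$. The map $p(f)=f_{[0]}\ra S(f_{[1]})$ is a projection onto $I$, and $p(f\ra h)=\ep(h)p(f)$. By the fundamental theorem for Hopf modules, $\lambda\ot h\mapsto\lambda\ra h$ is a bijection $I\ot H\to N$, with inverse $f\mapsto p(f_{[0]})\ot f_{[1]}$. No flatness is needed for this.

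1) The $k$-module $C=H\ot_Ak$ is finitely generated projective, so Proposition \ref{pr:int} applies. Let $\lambda\in I$ and $\ph=\ep\lambda$. Then $\ph\in B$, and colinearity gives $\lambda=t_\ph$. For $\psi\in B$ we have $\psi(a)=\psi(1)\ep(a)$ for $a\in A$, so
\[
(\ph*\psi)(x)=\psi(\lambda(x))=\psi(1)\ph(x).
\]
We thus have an injection $I\to\int_B$. Suppose it is not surjective. Since $\int_B$ is invertible, the image then lies in $\mm\int_B$ for some maximal ideal $\mm$ of $k$. All $\lambda\in I$, and hence all $f\in N$, then take their values in $\mm H$. If $\{x_i,f_i\}$ is a dual basis of $H$ over $A$, we get $1=\sum_ix_if_i(1)\in\mm H$. Applying $\ep$ gives $1\in\mm$, a contradiction.

2) For $a\in A$ and $\lambda\in I$, put $a\triangleright\lambda=p(a\lambda)$. Since $\rho(a\lambda)=a_{[0]}\lambda\ot a_{[1]}$, we have
\[
a\lambda=(a_{[0]}\triangleright\lambda)\ra a_{[1]}.
\]
Multiplying by $a'\in A$ and applying $p$ gives $(a'a)\triangleright\lambda=a'\triangleright(a\triangleright\lambda)$. So $\triangleright$ is a $k$-linear action of $A$ on $I$. By 1), $\End_k(I)=k$, so this action is given by an algebra map $\chi:A\to k$. Then $a\lambda=\lambda\ra\theta(a)$, as required.
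\end{proof}

\section{Application to Hopf subalgebras}\label{se:4}
By a \emph{Hopf subalgebra} $K\subseteq H$ we mean an injective morphism of Hopf algebras. Then $K$ is a right coideal subalgebra, and we use the notation of Section \ref{se:3} with $A=K$. For an algebra map $\xi:K\to k$, the formula $\beta_\xi(a)=\xi(a\1)a\2$ defines an automorphism of the algebra $K$, with inverse $\beta_{\xi S}$. If $J$ is an invertible $k$-module, then $J_\xi=J\ot{}_{\beta_\xi}K$ is an invertible $K$-bimodule.

\begin{theorem}\label{th:hopf}
Let $K$ be a Hopf subalgebra of a Hopf algebra $H$ over a commutative ring $k$. The following statements are equivalent.
\begin{itemize}
\item[i)] $H/K$ is Frobenius of the second kind;
\item[ii)] $H$ is finitely generated projective as a right $K$-module;
\item[iii)] $H$ is finitely generated projective as a left $K$-module;
\item[iv)] $H/K$ is $(J_\xi,H)$-Frobenius for some invertible $k$-module $J$ and some algebra map $\xi:K\to k$.
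\end{itemize}
If they hold, then $H/K$ is $(J_\xi,H)$-Frobenius if and only if $J\cong\int_{(H/HK^+)^*}$ and $\xi$ is the character $\chi$ of Theorem \ref{th:N}.
\end{theorem}

\begin{proof}
\imp{ii}{iv}. The map $\theta$ of Theorem \ref{th:N} is $\beta_\chi$ followed by the inclusion. Hence $N\cong I\ot{}_\theta H\cong I_\chi\ot_KH$, which is condition b) of Section \ref{se:1}.

\imp{iv}{i}, \imp{i}{ii} and \imp{i}{iii} follow from Section \ref{se:1}.

\imp{iii}{ii}. The pair $K^{\op,\mathrm{cop}}\subseteq H^{\op,\mathrm{cop}}$ is a pair of Hopf algebras, with the same antipodes, and it satisfies ii). By what we have proved it satisfies iii), which is ii) for $K\subseteq H$.

Finally, suppose that $N\cong J_\xi\ot_KH$. Then $N\ot_Hk$ is the $k$-module $J$, with $K$ acting through $\ep\beta_\xi=\xi$. So $N$ determines $\xi$ and the isomorphism class of $J$. Since $I\cong\int_B$, the last statement follows.
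\end{proof}

\begin{remarks}
1) For $K=k$ we have $B=H^*$, and the theorem says that $H/k$ is $J$-Frobenius if and only if $H$ is finitely generated projective and $J\cong\int^r_{H^*}$. This is \cite[Theorem 3.4]{CDM}; the other conditions listed there come from passing to the dual and using the antipode. In general, $H/K$ is Frobenius of the first kind if and only if ii) holds, $I\cong k$ and $\chi=\ep$.

2) Let $K\subseteq H\subseteq L$ be Hopf algebras, each finitely generated projective over the previous one. Then $\Hom_K(L,K)\cong\Hom_K(H,K)\ot_H\Hom_H(L,H)$. Applying $\bullet\ot_Lk$, we obtain
\[
I_{L/K}\cong I_{H/K}\ot I_{L/H},\qquad\chi_{L/K}=\chi_{H/K}*\chi_{L/H}|_K.
\]
For a tower $k\subseteq K\subseteq H$ this expresses the twist through the integrals on $K$ and on $H$, as in \cite{FMS,KS}.

3) Let $k$ be a field, let $S$ be bijective, and assume ii). A nonzero $\ph\in\int_B$ satisfies $\ph\ra\Lambda=\ep$ for some $\Lambda\in H$, by Proposition \ref{pr:int}. By Theorem \ref{th:N}, it satisfies $\ph\ra a=\chi(S(a))\ph$ for $a\in K$. So the extension is automatically of right integral type in the sense of \cite{FMS,FLP}.
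\end{remarks}

For $K=k$, the following result is due to Pareigis \cite{P71}.

\begin{corollary}
Assume that $K\subseteq H$ satisfies the conditions of Theorem \ref{th:hopf}. If the antipode of $K$ is bijective, then so is the antipode of $H$.
\end{corollary}

\begin{proof}
After localizing $k$, we may assume that $I=k\lambda$ is free. Put $\beta=\beta_\chi$. By Theorem \ref{th:N}, the map $h\mapsto\lambda\ra h$ is a bijection $H\to N$, and $a\lambda(x)=\lambda(\beta(a)x)$ for $a\in K$. Choose $x_i,y_i\in H$ with $h=\sum_ix_i\lambda(y_ih)$ for all $h$. Put $\mu=\beta\lambda$ and $\nu=\chi\lambda$. Colinearity of $\lambda$ gives $\mu(x)=\nu(x\1)x\2$. For all $h,x\in H$,
\[
\lambda\Bigl(\sum_i\mu(hx_i)y_ix\Bigr)=\sum_i\lambda(hx_i)\lambda(y_ix)=\lambda(hx),
\]
so $h=\sum_i\mu(hx_i)y_i$. Applying $\ep$, we get $\ep(h)=\nu(h\Lambda)$ with $\Lambda=\sum_i\ep(y_i)x_i$. Hence
\[
\mu(h\Lambda\1)S(\Lambda\2)=\nu(h\1\Lambda)h\2=h.
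\]
Thus $H=KS(H)=S(K)S(H)=S(H)$.

It follows that $S$ induces surjections $C\to H/K^+H\to C$. Their composite is a surjective endomorphism of a finitely generated $k$-module, so it is bijective. The first map is therefore bijective, and $\ep\lambda=\ph'S$ for some $\ph'\in H^*$. If $S(y)=0$, then
\[
S(\lambda(y))=\ph'(S(y\1))S(y\2)=(\id\ot\ph')\Delta(S(y))=0,
\]
and $\lambda(y)=0$ because $S$ is injective on $K$. As $\ker S$ is an ideal, $y=\sum_ix_i\lambda(y_iy)=0$.
\end{proof}

\section{Application to coideal subalgebras}\label{se:5}
In this section $S$ is bijective and $A$ is a right coideal subalgebra of $H$. Then $H^\op$ is a Hopf algebra with antipode $S^{-1}$, and $A^\op$ is a right coideal subalgebra of it. The roles of $C$ and $B$ are taken by $D=H/A^+H$ and $B'=D^*$. For $\psi'\in B'$, the map $t'_{\psi'}(x)=\psi'(x\1)x\2$ is left $A$-linear. We also need the dominion
\[
\widehat A=\{z\in H\mid z\ot1=1\ot z\ \text{ in }H\ot_AH\},
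\]
which does not change on passing to $A^\op\subseteq H^\op$. By descent, $\widehat A=A$ if $H$ is faithfully flat over $A$ on either side. Over a field the next lemma is well known, see \cite{Sk25}.

\begin{lemma}\label{le:dom}
\begin{itemize}
\item[1)] $S(HA^+)=A^+H$, so $S$ induces a $k$-linear bijection $C\to D$.
\item[2)] If $C$ is finitely generated projective and $\ph\in\int_B$, then $t_\ph(H)\subseteq\widehat A$.
\end{itemize}
\end{lemma}

\begin{proof}
1) For $a\in A^+$ we have $a_{[0]}S(a_{[1]})=0$, so
\[
S(a)=(\ep(a_{[0]})-a_{[0]})S(a_{[1]})\in A^+H.
\]
Thus $S(HA^+)\subseteq A^+H$. The same argument in $H^\op$ gives $S^{-1}(A^+H)\subseteq HA^+$.

2) Pairing with elements of $B$ shows that $\ph(c\1)c\2=\ph(c)\ol1$ for $c\in C$. So $z=t_\ph(x)$ satisfies $\ol{z\1}\ot z\2=\ol1\ot z$. The map
\[
C\ot H\to H\ot_AH,\qquad\ol u\ot v\mapsto u\1\ot S(u\2)v
\]
is well defined, and it turns this equality into $z\ot1=1\ot z$.
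\end{proof}

The next proposition makes no assumption of faithful flatness. The dual basis in its proof has the form familiar from \cite{KT,FMS}. Related results on projectivity and on changing sides can be found in \cite{SS} and in \cite[Sections 2 and 7]{Sk25}.

\begin{proposition}\label{pr:sides}
The following statements are equivalent.
\begin{itemize}
\item[i)] $H$ is finitely generated projective as a right $A$-module;
\item[ii)] $C$ is finitely generated projective over $k$, and $t_\ph(H)\subseteq A$ for all $\ph\in\int_B$;
\item[iii)] $H$ is finitely generated projective as a left $A$-module.
\end{itemize}
If they hold, then the left and the right $A$-module $H$ have the same trace ideal.
\end{proposition}

\begin{proof}
\imp{i}{ii} follows from Theorem \ref{th:N}. That theorem also shows that the trace ideal of the right $A$-module $H$ is $\tau=\sum_{\ph\in\int_B}t_\ph(H)$.

\imp{ii}{i}. Take $\ph_i$ and $\Lambda_i$ as in Proposition \ref{pr:int}, and put $\lambda_i=t_{\ph_i}\in N$. For all $h\in H$,
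\[
\sum_iS^{-1}(\Lambda_{i(2)})\,\lambda_i(\Lambda_{i(1)}h)=\sum_i\ph_i(\Lambda_ih\1)h\2=h.
\]
So $H$ has a finite dual basis as a right $A$-module.

\imp{i}{iii}. By Lemma \ref{le:dom}, $D$ is finitely generated projective. Let $\ph'\in\int_{B'}$ and $f=t'_{\ph'}$. Then $f$ is left $A$-linear, and $f(H)\subseteq\widehat A$ by Lemma \ref{le:dom} for $H^\op$. For $\lambda\in N$, $x\in H$ and $z\in\widehat A$, we have $\lambda(xz)=\lambda(x)z$; to see this, apply $u\ot v\mapsto\lambda(xu)v$ to $z\ot1=1\ot z$. With $\lambda_i$ and $\Lambda_i$ as above, it follows that
\begin{align*}
\sum_i\lambda_i\bigl(\Lambda_{i(1)}f(S(\Lambda_{i(2)})h)\bigr)
&=\sum_i\lambda_i(\Lambda_{i(1)})\,f(S(\Lambda_{i(2)})h)\\
&=\sum_if\bigl(\lambda_i(\Lambda_{i(1)})S(\Lambda_{i(2)})h\bigr)
=\sum_i\ph_i(\Lambda_i)f(h)=f(h).
\end{align*}
Hence $f(H)\subseteq\tau\subseteq A$. So ii) holds for $A^\op\subseteq H^\op$, and this gives iii). We have also shown that the trace ideal of the left $A$-module $H$ is contained in $\tau$.

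The implication \imp{iii}{i} and the opposite inclusion of trace ideals follow by passing to $H^\op$.
\end{proof}

We can now prove our second main result. The twist by $S^2$ is what one expects from the relative Serre functor of an exact module category over a finite tensor category \cite{FSS}. It also occurs in Kr\"ahmer's duality for quantum homogeneous spaces \cite{Kr}.

\begin{theorem}\label{th:coideal}
Let $H$ be a Hopf algebra with bijective antipode over a commutative ring $k$. Let $A$ be a right coideal subalgebra such that $H$ is faithfully flat as a left or as a right $A$-module. The following statements are equivalent.
\begin{itemize}
\item[i)] $H/A$ is Frobenius of the second kind;
\item[ii)] $H$ is finitely generated projective as a right $A$-module;
\item[iii)] $H$ is finitely generated projective as a left $A$-module;
\item[iv)] $H/HA^+$ is finitely generated projective over $k$;
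\item[v)] $H/A$ is $(U,H_{S^2})$-Frobenius for some invertible $A$-bimodule $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\widehat A=A$, Lemma \ref{le:dom} and Proposition \ref{pr:sides} show that ii), iii) and iv) are equivalent. The implications \imp{v}{i} and \imp{i}{ii} follow from Section \ref{se:1}.

\imp{ii}{v}. The trace ideal $\tau$ of Proposition \ref{pr:sides} satisfies $H\tau=H=\tau H$, so $\tau=A$ by faithful flatness. Thus $H$ is a progenerator over $A$ on both sides. Let $\Gamma$ be the ring of right $A$-linear endomorphisms of $H$, written on the left. Let $\Gamma'$ be the ring of left $A$-linear endomorphisms, written on the right. By Morita's theorem, $N$ is an invertible $(A,\Gamma)$-bimodule and $H$ is an invertible $(A,\Gamma')$-bimodule. Let $\ell_x\in\Gamma$ and $r_x\in\Gamma'$ denote left and right multiplication by $x\in H$. We construct a ring isomorphism $\Theta:\Gamma\to\Gamma'$ with $\Theta(\ell_x)=r_{S^2(x)}$.

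There is a bijection $\Gamma\to\Hom_k(C,H)$ sending $F$ to $\ol h\mapsto F(h\1)S(h\2)$. Its inverse sends $g$ to $h\mapsto g(\ol{h\1})h\2$. As $C$ is finitely generated projective, it follows that
\[
H\ot B\to\Gamma,\qquad x\ot\psi\mapsto\ell_xt_\psi
\]
is bijective. The multiplication of $\Gamma$ is therefore determined by the relations
\begin{equation}\label{eq:rel}
\ell_x\ell_y=\ell_{xy},\qquad t_\psi t_\ph=t_{\ph*\psi},\qquad t_\psi\ell_x=\ell_{x\2}t_{\psi\ra x\1}.
\end{equation}
The same argument for $H^\op$ shows that $\psi'\ot x\mapsto t'_{\psi'}r_x$ is a bijection $B'\ot H\to\Gamma'$. In $\Gamma'$ we have
\[
r_xr_y=r_{xy},\qquad t'_{\ph'}t'_{\psi'}=t'_{\ph'*\psi'},\qquad r_xt'_{\psi'}=t'_{x\1\la\psi'}\,r_{x\2}.
\]
The map $x\ot\psi'\mapsto(x\1\la\psi')\ot x\2$ is bijective, with inverse $\psi'\ot x\mapsto x\2\ot(S^{-1}(x\1)\la\psi')$. So $x\ot\psi'\mapsto r_xt'_{\psi'}$ is a bijection $H\ot B'\to\Gamma'$ as well.

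By Lemma \ref{le:dom}, $\psi\mapsto\psi S^{-1}$ is an algebra anti-isomorphism $B\to B'$. Hence
\[
\Theta(\ell_xt_\psi)=r_{S^2(x)}\,t'_{\psi S^{-1}}
\]
defines a unital linear bijection $\Gamma\to\Gamma'$, which respects the first two relations in \eqref{eq:rel}. For the third, note that $r_{S^2(x\2)}\,t'_{(\psi\ra x\1)S^{-1}}$ sends $h\in H$ to
\[
\psi\bigl(x\1S(x\2)S^{-1}(h\1)\bigr)\,h\2S^2(x\3)=\psi(S^{-1}(h\1))\,h\2S^2(x).
\]
This is the image of $h$ under $t'_{\psi S^{-1}}\,r_{S^2(x)}$. So $\Theta$ is a ring isomorphism.

Now $N$ and $H_\Theta$ are both invertible $(A,\Gamma)$-bimodules. Thus $U=N\ot_\Gamma(H_\Theta)^{-1}$ is an invertible $A$-bimodule, and $N\cong U\ot_AH_\Theta$. Restricting the right actions along $x\mapsto\ell_x$ gives $N\cong U\ot_AH_{S^2}$ as $(A,H)$-bimodules. This is condition b) of Section \ref{se:1}.
\end{proof}

\begin{corollary}
In Theorem \ref{th:coideal}, let $k$ be a field. Then $H/A$ is Frobenius of the second kind if and only if $\dim H/HA^+<\infty$, if and only if $H$ is finitely generated as a left or as a right $A$-module.
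\end{corollary}

\begin{proof}
Finite generation on either side makes $C$ or $D$ finite dimensional, and $C\cong D$ as vector spaces. Now apply the theorem.
\end{proof}

\section{Examples}\label{se:6}
In this section $k$ is a field. We first show that, in contrast to Theorem \ref{th:hopf}, the bimodule $H_{S^2}$ in Theorem \ref{th:coideal} cannot be replaced by $H$.

\begin{example}
Let $q\in k$ be a primitive cube root of unity. Let $H$ be generated by $g,x,y$, with
\begin{gather*}
g^3=1,\quad x^3=y^3=0,\quad gx=qxg,\quad gy=qyg,\quad xy=qyx,\\
\Delta(g)=g\ot g,\quad\Delta(x)=x\ot1+g\ot x,\quad\Delta(y)=y\ot1+g^{-1}\ot y.
\end{gather*}
This is the bosonization of a quantum linear space \cite{AS}. It has basis $y^lx^jg^i$ with $0\leq i,j,l\leq2$, and $S^2(x)=q^{-1}x$, $S^2(y)=qy$. The element $z=x+y$ satisfies
\[
z^3=0,\qquad gz=qzg,\qquad\Delta(z)=z\ot1+g\ot x+g^{-1}\ot y.
\]
So $g$ and $z$ generate a right coideal subalgebra $A$, and $z$ lies in the radical of $A$. The elements $y^lz^jg^i$ also form a basis of $H$. Hence $H$ is a free right $A$-module of rank three, and Theorem \ref{th:coideal} applies.

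Suppose that $H/A$ is also $(U',H)$-Frobenius for some invertible $U'$. Then $H_{S^2}\cong U''\ot_AH$ as $(A,H)$-bimodules, with $U''$ invertible. For every right $H$-module $W$ we get isomorphisms of right $A$-modules
\[
W_{S^{-2}}\cong\Hom_H(H_{S^2},W)\cong\Hom_A(U'',W).
\]
So if $W$ is semisimple over $A$, then so is $W_{S^{-2}}$. Take $W=kw_0\oplus kw_1$, with
\[
w_0g=w_0,\quad w_1g=q^{-1}w_1,\quad w_0x=w_1=-w_0y,\quad w_1x=w_1y=0.
\]
Then $Wz=0$, so $W$ is semisimple over $A$. But $w_0S^{-2}(z)=(q-q^{-1})w_1\neq0$, so $W_{S^{-2}}$ is not semisimple. This is a contradiction. In particular, $H/A$ is not $\beta$-Frobenius for any automorphism $\beta$ of $A$.
\end{example}

Our second example shows that projectivity cannot be dropped from Proposition \ref{pr:sides}, and that the flatness hypothesis is needed in the implication iv)$\Rightarrow$i) of Theorem \ref{th:coideal}. It starts from a free monoid inside a free group. We then force finite generation by repeatedly adjoining free variables, in the spirit of Cohn's constructions of skew field extensions \cite{Co}.

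\begin{proposition}
Over any field there is a pointed Hopf algebra $H$ with bijective antipode, and a right coideal subalgebra $A$, such that $H$ is generated by two elements as a left $A$-module, $\dim H/HA^+=1$, and $H$ is not flat as a left $A$-module.
\end{proposition}

\begin{proof}
Let $H_0$ be the group algebra of the free group on $r$ and $s$. Let $A_0$ be the subalgebra generated by $r$ and $s$, and put $t=r^{-1}s$. Since $rA_0\cap sA_0=0$, we have $A_0\cap tA_0=0$.

Suppose that we have constructed a pointed Hopf algebra $H_n\supseteq H_0$ with bijective antipode, and a right coideal subalgebra $A_n\supseteq A_0$ with $A_n\cap tA_n=0$. Let $Z=\{z(x)\mid x\in H_n\}$ be a copy of the vector space $H_n$. Let
\[
H_{n+1}=\bigoplus_{m\geq0}H_n\ot(Z\ot H_n)^{\ot m}
\]
be the free product of $H_n$ and the tensor algebra of $Z$, graded by $m$. Extend $\Delta$ and $\ep$ to algebra maps on $H_{n+1}$ by
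\[
\Delta(z(x))=r\ot z(x)+z(x\1)\ot x\2t^{-1},\qquad\ep(z(x))=0.
\]
The counit axioms are clear on $z(x)$, and both iterated coproducts of $z(x)$ are equal to
\[
r\ot r\ot z(x)+r\ot z(x\1)\ot x\2t^{-1}+z(x\1)\ot x\2t^{-1}\ot x\3t^{-1}.
\]
So $H_{n+1}$ is a graded bialgebra with degree zero part $H_n$. Its coradical lies in $H_n$, so it is pointed. A linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is \cite[Lemma 5.2.10]{Mo}. Applying this to the identity maps of $H_{n+1}$ and $H_{n+1}^{\mathrm{cop}}$, we see that $H_{n+1}$ is a Hopf algebra with bijective antipode.

Put $w(x)=x-z(x)t$. Since $rt=s$,
\[
\Delta(w(x))=w(x\1)\ot x\2-s\ot z(x)t.
\]
Hence the subalgebra $A_{n+1}$ generated by $A_n$ and all $z(x)$ and $w(x)$ is a right coideal subalgebra. By construction, $H_n\subseteq A_{n+1}+A_{n+1}t$.

We claim that $A_{n+1}\cap tA_{n+1}=0$. Let $E_m=A_n\ot((H_n\oplus H_n)\ot A_n)^{\ot m}$. Sending $(x,x')$ to $z(x)+w(x')$ and multiplying gives a surjection $\bigoplus_mE_m\to A_{n+1}$. It maps $E_m$ into degrees at most $m$. Its degree $m$ component on $E_m$ is $\id\ot\sigma^{\ot m}$, where
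\[
\sigma:\ (H_n\oplus H_n)\ot A_n\to Z\ot H_n,\qquad(x,x')\ot a\mapsto z(x)\ot a-z(x')\ot ta.
\]
The map $\sigma$ is injective, because $A_n\cap tA_n=0$ and $t$ is invertible. So the top homogeneous component of a nonzero element of $A_{n+1}$ lies in $A_n\ot(Z\ot H_n)^{\ot m}$ for some $m$. For a nonzero element of $tA_{n+1}$ it lies in $tA_n\ot(Z\ot H_n)^{\ot m}$ for some $m$. These spaces meet in zero, which proves the claim.

Now let $H=\bigcup_nH_n$ and $A=\bigcup_nA_n$. Then $H=A+At$ and $A\cap tA=0$. Modulo $A^+H$ we have $t\equiv rt=s\equiv1$. So $H/A^+H$ is one dimensional, and by Lemma \ref{le:dom} so is $H/HA^+$. Suppose that $H$ is a flat left $A$-module. The equational criterion for flatness, applied to the relation $r\cdot t-s\cdot1=0$, gives $h_j\in H$ and $a_j,b_j\in A$ with
\[
t=\sum_ja_jh_j,\qquad1=\sum_jb_jh_j,\qquad ra_j=sb_j.
\]
Then $a_j=tb_j\in A\cap tA=0$. So every $b_j$ is zero, a contradiction.
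\end{proof}

\begin{remarks}
1) We do not know whether an example of the last kind exists with $A$ a Hopf subalgebra.

2) We also leave open whether the implication ii)$\Rightarrow$i) of Theorem \ref{th:coideal} holds without faithful flatness. Theorem \ref{th:N} and Proposition \ref{pr:sides} do hold in that generality.
\end{remarks}

\end{document}
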